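\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{stw}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{prz}[tw]{Example}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\uAF}{\xrightarrow{uAF}}

\begin{document}
\title{Singular semilinear equations with Dirichlet operator:
necessary and sufficient conditions for stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be the generator of a regular transient symmetric Dirichlet
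form, let $g$ be a positive nonincreasing function vanishing at
infinity, such as $g(u)=u^{-\gamma}$, and let $\{\mu_n\}$ be any bounded
sequence of positive smooth measures with vague limit $\mu$. We show that
every limit in measure of the solutions of $-Au_n=g(u_n)\cdot\mu_n$ solves
the same equation with a measure $\mu^\#$ dominated by the diffuse part
$\mu_d$ of $\mu$. If points have zero capacity, every such measure occurs.
Our main theorem says that, for strictly decreasing $g$, the solutions
converge to the solution with datum $\mu_d$ if and only if
$-A+\mu_n\to-A+\mu_d$ in the strong resolvent sense. We deduce stability
under mollification for a wide class of forms, and show that it fails for
general Dirichlet forms.
\end{abstract}
\noindent{\small\bf Mathematics Subject Classification (2020): 35J75, 31C25, 60J45.}

\section{Introduction}

Fix a regular transient symmetric Dirichlet form $(\EE,D[\EE])$ on
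$L^2(E;m)$ with generator $A$. This paper concerns the dependence on the
bounded positive measure $\mu$ of solutions of
\begin{equation}\label{eq}
-Au=g(u)\cdot\mu,
\end{equation}
where $g:(0,\infty)\to(0,\infty)$ is continuous and
\begin{equation}\label{G}
\liminf_{s\to0^+}g(s)>0,\qquad \lim_{s\to\infty}g(s)=0.
\end{equation}
The growth of $g$ at zero is not restricted. The case to keep in mind is
\begin{equation}\label{model}
-\Delta^{\alpha/2}u=u^{-\gamma}\cdot\mu\ \mbox{ in }D,\qquad
u=0\ \mbox{ in }\BR^d\setminus D,
\end{equation}
with $D$ open and bounded, $0<\alpha\le2$ and $\gamma>0$.

Write $\mu=\mu_d+\mu_c$, where $\mu_d$ is diffuse (it charges no set of
zero capacity) and $\mu_c$ is carried by a set of zero capacity. If $g$ is
nonincreasing and $\mu$ is diffuse, then (\ref{eq}) has a unique solution
$U_g(\mu)$. A general $\mu$ is treated by approximation. One takes diffuse
measures $\mu_n$ such that
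\begin{equation}\label{A}
M:=\sup_{n\ge1}\mu_n(E)<\infty,\qquad \mu_n\to\mu\ \mbox{ vaguely},
\end{equation}
and asks whether
\begin{equation}\label{stab}
U_g(\mu_n)\to U_g(\mu_d).
\end{equation}

The closest earlier work is that of Klimsiak \cite{K}, who assumes that
$g(s)$ is comparable to $s^{-\gamma}$. His main result \cite[Theorem 7.3]{K}
gives (\ref{stab}) when $\mu_n$ is the standard mollification of $\mu$,
$\mu_d\ne0$, and $A$ is a L\'evy operator on an open set satisfying Meyer's
hypothesis (L) and an irreducibility condition. The proof uses a convergence
of measures, denoted by $\uAF$, which he shows to be sufficient for
stability \cite[Theorems 6.3, 6.5]{K}. For arbitrary narrow approximations
of $\mu=\mu_c$ he obtains $U_g(\mu_n)\to0$ under (L) when $\gamma=1$, and in
\cite[Section 5]{K} he asks whether this holds for all $\gamma>0$ and all
Dirichlet operators.

For local operators, the disappearance of concentrated measures goes back
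to Murat and Porretta \cite{MuP} and Boccardo and Orsina \cite{BO}; see the
survey \cite{OP} for later versions. General measures and singular $g$ are
treated by De Cave, Durastanti and Oliva \cite{DDO}. As in \cite{DMOP}, they
approximate $\mu_d$ and $\mu_c$ separately, the former in a prescribed way.
Hara \cite{H} proves stability with respect to a distance defined through
$|\mu_n-\mu|$. These results give sufficient conditions for (\ref{stab}).
Our aim is to give conditions that are also necessary, with no further
assumption on the form, and to describe what happens when they fail. As far
as we know, the characterization is new even for $A=\Delta$.

Sections \ref{s2} and \ref{s3} contain the tools from potential theory and
the basic estimates. In Section \ref{s4} we consider an arbitrary sequence
satisfying (\ref{A}). We prove (Theorem \ref{limits}) that the solutions
tend to zero whenever $\mu_d=0$, which answers the question from \cite{K}.
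For general $\mu$, each limit in measure of $\{U_g(\mu_n)\}$ equals
$U_g(\mu^\#)$ for some $0\le\mu^\#\le\mu_d$. The measure $\mu^\#$ is an
analogue of the reduced limit introduced by Marcus and Ponce \cite{MP} for
equations with absorption. We determine when $\mu^\#=0$ (Theorem
\ref{zero}), and we show that every measure between $0$ and $\mu_d$ occurs
if points have zero capacity (Theorem \ref{all}).

Our main result, Theorem \ref{main}, is proved in Section \ref{s5}. If
(\ref{stab}) holds in measure for one strictly decreasing $g$, then it holds
locally in capacity for every nonincreasing $g$. This happens if and only if
\[
-A+\mu_n\to-A+\mu_d\quad\mbox{in the strong resolvent sense},
\]
and also if and only if $\alpha_n\uAF\mu_d$ for some measures
$0\le\alpha_n\le\mu_n$. For the Laplacian on a bounded domain, the first
condition is the $\gamma$-convergence of Dal Maso and Mosco \cite{DM}. The
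second shows that the sufficient condition used in \cite{K} is the exact
one. Nonmonotone $g$ are treated in Theorem \ref{nonmon}. The proofs rest on
the convex sets of finite energy measures dominated by $\mu_n$: stability
turns out to be their convergence in the sense of Mosco \cite{M69}.

In Section \ref{s6} we return to mollification. Theorem \ref{moll} extends
\cite[Theorem 7.3]{K} to all forms on which the mollifiers act with locally
uniformly bounded norms. It needs neither translation invariance, nor (L),
nor irreducibility, nor power bounds on $g$. Some hypothesis on the form is
unavoidable: in Example \ref{cusp} mollification makes a nonzero diffuse
measure disappear completely.

\section{Preliminaries}\label{s2}

Throughout, $E$ is a locally compact separable metric space and $m$ is a
Radon measure with full support. Measures are positive, apart from explicit
differences and products with signed functions, and $(f,\rho)=\int
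f\,d\rho$. Let $V=D_e[\EE]$ be the extended Dirichlet space. It is a Hilbert
space with norm $\|v\|=\EE(v,v)^{1/2}$, and $D[\EE]=V\cap L^2(E;m)$. We
always take quasi-continuous versions of elements of $V$. We write $V_b$ for
the bounded elements of $V$ and $\CC=D[\EE]\cap C_c(E)$. The following
standard facts are from \cite[Sections 1.4, 1.5, 2.1, 2.2, 5.1]{FOT}.

Normal contractions operate on $V$, and
$\|vw\|\le\|v\|_\infty\|w\|+\|w\|_\infty\|v\|$ on $V_b$. If $\theta$ is a
nondecreasing normal contraction, then $s\mapsto2\theta(s)-s$ is a normal
contraction, and therefore
\begin{equation}\label{contr}
\|\theta(v)\|^2\le\EE(v,\theta(v)),\qquad v\in V.
\end{equation}
We use the $0$-order capacity
$\Cp(B)=\inf\{\|v\|^2:v\in V,\ v\ge1\mbox{ q.e. on }B\}$. We say that
$u_n\to u$ \emph{locally in capacity} if
$\Cp(K\cap\{|u_n-u|>\delta\})\to0$ for all compact $K$ and all $\delta>0$. In
that case a subsequence converges q.e.

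A $\sigma$-finite Borel measure is \emph{diffuse} if it charges no set of
zero capacity. For Radon measures this is the same as being smooth. Let
$S_0$ be the set of measures of finite $0$-order energy. Each $\sigma\in S_0$
is a diffuse Radon measure and has a potential $R\sigma\in V$ with
$\EE(R\sigma,\varphi)=(\varphi,\sigma)$ for $\varphi\in V$. These potentials
form the closed cone
\[
\{v\in V:\EE(v,\varphi)\ge0\mbox{ for all }0\le\varphi\in V\}.
\]
We give $S_0$ the norm and the weak topology of the dual space $V'$, so that
$\|\sigma\|=\|R\sigma\|$. For bounded Borel $f$ we have
$\|f\cdot\sigma\|\le\|f\|_\infty\|\sigma\|$. If $\sigma_j\uparrow\sigma$,
then $\|\sigma-\sigma_j\|^2\le(R\sigma,\sigma-\sigma_j)\to0$.

Let $S_{00}$ consist of the bounded $\beta\in S_0$ with $R\beta$ bounded. A
Borel set has zero capacity iff it is null for all $\beta\in S_{00}$. For
compact $K$, the equilibrium measure $\beta_K$ belongs to $S_{00}$ and
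$R\beta_K=1$ q.e. on $K$. Every diffuse $\rho$ is an increasing limit of
measures $\ind_{B_j}\cdot\rho\in S_{00}$. In particular, we can fix $\pi\in
S_{00}$ equivalent to $m$. \emph{Convergence in measure} refers to $\pi$; it
means that each subsequence has a further subsequence converging $m$-a.e. to
the given limit. Since $V$ embeds continuously into $L^1(\pi)$, the
Banach--Saks theorem gives:
\begin{enumerate}
\item[(W)] A bounded sequence in $V$ that converges in measure, or weakly in
$L^1(\pi)$, converges weakly in $V$ to the same limit.
\end{enumerate}

Let $(X_t,\FF_t,P_x)$ be the Hunt process of the form and $A^\rho$ the
positive continuous additive functional of a smooth measure $\rho$. A
diffuse $\rho$ can be written as $f\cdot\rho_0$ with $\rho_0$ bounded and
diffuse, and we put
\[
R\rho(x)=E_x\int_0^\infty f(X_t)\,dA^{\rho_0}_t .
\]
This extends $R$ from $S_0$, and $(R\rho_1,\rho_2)=(R\rho_2,\rho_1)$ by
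monotone convergence. Let $\PP$ be the set of diffuse Radon measures $\rho$
with $R\rho<\infty$ q.e. For $\rho\in\PP$ the function $R\rho$ is
quasi-continuous \cite[Lemma 4.3]{KR}. If $\rho$ is diffuse and
$(R\rho,\beta)<\infty$ for all $\beta\in S_{00}$, then $\rho\in\PP$, because
$\rho(K)\le(R\rho,\beta_K)$. This applies to all bounded diffuse measures.

The first lemma is a form of the classical domination principle.

\begin{lm}\label{max}
Let $\rho_1,\rho_2$ be diffuse, $c\ge0$ and $B=\{R\rho_1>R\rho_2+c\}$.
\begin{enumerate}[\rm(i)]
\item If $\rho_1(B)=0$, then $R\rho_1\le R\rho_2+c$ q.e.
\item The same holds if $R\rho_1<\infty$ q.e. and $\ind_B\cdot\rho_1\le\rho_2$.
\item $R\rho_1>0$ $\rho_1$-a.e.
\end{enumerate}
\end{lm}
\begin{proof}
(i) By monotone approximation we may assume that $\rho_1\in S_{00}$. Take
$c'>c$ and $\tau_j\in S_{00}$ with $\tau_j\uparrow\rho_2$. The sets
$B_j=\{R\rho_1\le R\tau_j+c'\}$ increase to a set carrying $\rho_1$. Put
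$w=R(\ind_{B_j}\cdot\rho_1)-R\tau_j$ and $z=(w-c')^+$. Since $z=0$ on $B_j$,
(\ref{contr}) gives $\|z\|^2\le\EE(w,z)=-(z,\tau_j)\le0$. Thus $w\le c'$.
Let $j\to\infty$ and $c'\downarrow c$.

(ii) Apply (i) to $\rho_1-\ind_B\cdot\rho_1$ and $\rho_2-\ind_B\cdot\rho_1$.

(iii) If $\sigma\in S_0$ and $\sigma\le\ind_{\{R\rho_1=0\}}\cdot\rho_1$, then
$\|\sigma\|^2\le(R\rho_1,\sigma)=0$.
\end{proof}

\begin{lm}\label{energy}
Let $\rho\in\PP$ and $w=R\rho$.
\begin{enumerate}[\rm(i)]
\item If $\theta$ is a nondecreasing normal contraction and
$(\theta(w),\rho)<\infty$, then $\theta(w)\in V$ and
$\|\theta(w)\|^2\le(\theta(w),\rho)$.
\item If $\sigma\in S_0$, then $z=(R\sigma-w)^+\in V$ and
$\|z\|^2\le(z,\sigma)$.
\item $\Cp(K\cap\{w\ge\delta\})\le\delta^{-1}(w,\beta_K)$ for compact $K$ and
$\delta>0$.
\end{enumerate}
\end{lm}
\begin{proof}
For $\rho\in S_0$, (i) and (ii) follow from (\ref{contr}); note that (ii)
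implies $\|z\|\le\|\sigma\|$. For general $\rho$, approximate it from below
and use (W). To prove (iii), apply (ii) to $w/\delta$ and $\sigma=\beta_K$.
The function $v=R\beta_K-z=R\beta_K\wedge(w/\delta)$ equals $1$ q.e. on
$K\cap\{w\ge\delta\}$, and
$\|v\|^2=(R\beta_K-2z,\beta_K)+\|z\|^2\le(v,\beta_K)$.
\end{proof}

\begin{lm}\label{mult}
Let $f$ be a uniform limit of functions from $\BR+V_b$. If
$\sigma_n\to\sigma$ strongly in $S_0$, then
$\|f\cdot(\sigma_n-\sigma)\|\to0$.
\end{lm}
\begin{proof}
It suffices to treat $f\in V_b$ with $|f|\le1$. Let $\|\varphi\|\le1$.
Splitting $\varphi$ into its truncation at the levels $\pm k$ and the
remainder, we get
\[
|(f\varphi,\sigma_n-\sigma)|\le(2+k\|f\|)\|\sigma_n-\sigma\|
+2((|\varphi|-k)^+,\sigma).
\]
The last term tends to zero as $k\to\infty$, uniformly in $\varphi$. Indeed,
if $\|\varphi_k\|\le1$, then $\pi(|\varphi_k|>k)\le\|\pi\|/k$, so
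$(|\varphi_k|-k)^+\to0$ weakly in $V$ by (W).
\end{proof}

For a Radon measure $\rho$ we put
\[
\KK(\rho)=\{\sigma\in S_0:\sigma\le\rho\}.
\]
By regularity, $\sigma\le\rho$ iff $(\varphi,\sigma)\le(\varphi,\rho)$ for all
$0\le\varphi\in\CC$. Hence $\KK(\rho)$ is closed and convex. Clearly
$\KK(\mu)=\KK(\mu_d)$.

\begin{lm}\label{weak}
Assume \eqref{A}. If $\lambda_n\in\KK(\mu_n)$ and
$\sup_n\|\lambda_n\|<\infty$, then
\[
\limsup_{n\to\infty}(\varphi,\lambda_n)\le(\varphi,\mu_d),\qquad
0\le\varphi\in V.
\]
\end{lm}
\begin{proof}
Testing with functions from $\CC$ shows that each weak limit point of
$\{\lambda_n\}$ lies in $\KK(\mu)=\KK(\mu_d)$.
\end{proof}

\section{Existence, uniqueness and estimates of solutions}\label{s3}

From now on every nonlinearity is continuous, positive and satisfies
(\ref{G}). When we need monotonicity, we refer to the hypothesis
\begin{enumerate}
\item[(H)] $g$ is nonincreasing.
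\end{enumerate}
We write $g^*(s)=\sup_{t\ge s}g(t)$, $g_*(s)=\inf_{0<t\le s}g(t)$ and
$g_a(s)=g(s\vee a)$ for $a>0$. Both $g^*$ and $g_*$ are continuous, positive,
and satisfy (\ref{G}) and (H). By $\HH$ we denote the set of Lipschitz
functions on $[0,\infty)$ that vanish near $0$ and are constant near
$\infty$. The set $\BR+\HH$ is dense in $C([0,\infty])$.

\begin{df}
Let $\mu$ be bounded and diffuse. A Borel function $u$ is a solution of
(\ref{eq}) if $0\le u<\infty$ q.e., $u>0$ $\mu$-a.e. and
$u=R(g(u)\cdot\mu)$ q.e.
\end{df}

Solutions are quasi-continuous by the next lemma. If $\mu\neq0$ and the
irreducibility condition $(\EE.7)$ of \cite{K} holds, they are positive
q.e., and the definition agrees with that of \cite{K}. For $\mu=0$ the
solution is $u=0$.

\begin{lm}\label{est}
Let $u$ be a solution of \eqref{eq} with $\mu(E)\le M$. Let
$\nu=g(u)\cdot\mu$, $0<a<b$ and $\beta\in S_{00}$. Then $\nu\in\PP$ and
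\begin{gather}
R(\ind_{\{u\le a\}}\cdot\nu)\le a,\label{low}\\
\int_{\{u\notin[a,b]\}}R\beta\,d\nu\le
\omega_\beta(a,b):=a\beta(E)+g^*(b)M\|R\beta\|_\infty,\label{tail}\\
\ind_{\{u\le b\}}\cdot\mu\in S_0,\qquad
\|\ind_{\{u\le b\}}\cdot\mu\|^2\le bM/g_*(b).\label{mid}
\end{gather}
Moreover, for $h\in\HH$ we have $h(u)\in V_b$ and $\|h(u)\|\le c(h,g,M)$.
\end{lm}
\begin{proof}
Inequality (\ref{low}) follows from Lemma \ref{max}(i) with $\rho_2=0$. It
implies (\ref{tail}) by the symmetry of $R$. It also gives $u\le
a+g^*(a)R\mu$, whence $\nu\in\PP$. For $\lambda=\ind_{\{u\le b\}}\cdot\mu$ we
have $g_*(b)R\lambda\le R(\ind_{\{u\le b\}}\cdot\nu)\le b$. So
$(R\lambda,\lambda)\le bM/g_*(b)$, which is (\ref{mid}). Finally, suppose
that $h$ vanishes on $[0,a]$ and is constant on $[b,\infty)$, and put
$\theta(s)=(s\wedge b-a)^+$. Then $h(u)=h(a+\theta(u))$, and
$\|\theta(u)\|^2\le bg^*(a)M$ by Lemma \ref{energy}(i).
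\end{proof}

Note that $\omega_\beta(a,b)\to0$ as $a\to0$ and $b\to\infty$. The following
proposition is a version of \cite[Proposition 3.2, Theorem 3.9]{K} under our
weaker assumptions.

\begin{stw}\label{exist}
Let $\mu,\mu_1,\mu_2$ be bounded and diffuse.
\begin{enumerate}[\rm(i)]
\item Let $u_1,u_2$ be solutions with data $(g,\mu_1)$ and $(\tilde
g,\mu_2)$. If $g\le\tilde g$, $\mu_1\le\mu_2$ and one of $g,\tilde g$
satisfies {\rm(H)}, then $u_1\le u_2$ q.e.
\item Under {\rm(H)}, equation \eqref{eq} has a unique solution $U_g(\mu)$,
and
\begin{equation}\label{sub}
U_g(\mu_1+\mu_2)\le U_g(\mu_1)+U_g(\mu_2),\qquad
U_g(\mu)\le U_{g_a}(\mu)+a.
\end{equation}
\end{enumerate}
\end{stw}
\begin{proof}
On $\{u_1>u_2\}$ we have $g(u_1)\cdot\mu_1\le\tilde g(u_2)\cdot\mu_2$. Hence
(i), and with it uniqueness, follows from Lemma \ref{max}(ii).

For $\sigma\in S_{00}$ the functional
$v\mapsto\frac12\|v\|^2-(\int_0^vg_a(s)\,ds,\sigma)$ is convex, continuous
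and coercive on $V$. Its minimizer satisfies $v=R(g_a(v)\cdot\sigma)$, so by
Lemma \ref{max}(iii) it is a solution with data $(g_a,\sigma)$. Choose
$\ind_{B_j}\cdot\mu\in S_{00}$ increasing to $\mu$, and let $u_j$ be the
solution with data $(g_{1/j},\ind_{B_j}\cdot\mu)$. By (i), $u_j$ increases to
some $u$, and $u>0$ $\mu$-a.e. By (\ref{low}),
\[
u_j\le a+R(g_a(u_j)\cdot\mu)\le a+g(a)R\mu,\qquad a>0.
\]
Thus $u<\infty$ q.e., and dominated convergence gives $u\le
a+R(g_a(u)\cdot\mu)\le a+R(g(u)\cdot\mu)$ for all $a>0$. Fatou's lemma gives
$u\ge R(g(u)\cdot\mu)$. So $u$ is a solution.

If $u=U_g(\mu_1+\mu_2)$, then $u\ge U_g(\mu_i)$, and so
$R(g(u)\cdot\mu_i)\le U_g(\mu_i)$ for $i=1,2$. This proves the first
inequality in (\ref{sub}). The second follows from Lemma \ref{max}(ii),
since $g(s)\le g_a(t)$ whenever $t\ge0$ and $s>t+a$.
\end{proof}

\section{Stability: Description of the limits}\label{s4}

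In this section and the next, $\{\mu_n\}$ is a sequence of diffuse measures
satisfying (\ref{A}), $u_n$ is a solution of $-Au_n=g(u_n)\cdot\mu_n$, and
\[
\nu_n=g(u_n)\cdot\mu_n,\qquad
\lambda_n^{a,b}=\ind_{\{a\le u_n\le b\}}\cdot\mu_n\quad(0<a<b).
\]
By (\ref{mid}), Lemma \ref{weak} applies to $\{\lambda^{a,b}_n\}$. By
(\ref{tail}),
$(u_n,\beta)\le\omega_\beta(a,b)+g^*(a)(R\beta,\lambda_n^{a,b})$. Letting
$n\to\infty$ and then $b\to\infty$, we obtain the basic inequality
\begin{equation}\label{upper}
\limsup_{n\to\infty}(u_n,\beta)\le a\beta(E)+g^*(a)(R\beta,\mu_d),
\qquad a>0,\ \beta\in S_{00}.
\end{equation}

We use the following weak form of Meyer's hypothesis only to obtain
compactness. Here $R_\alpha$ is the resolvent kernel of the process.
\begin{enumerate}
\item[(L)] For each $\alpha>0$, $R_\alpha(x,\cdot)\ll m$ for $m$-a.e. $x$.
\end{enumerate}

\begin{stw}\label{comp}
There is $\nu\in\PP$ such that, with $u=R\nu$ and along a subsequence,
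$u_n\to u$ weakly in $L^1(\pi)$ and
\begin{equation}\label{wconv}
(u_n,\beta)\to(u,\beta),\qquad\beta\in S_{00}.
\end{equation}
Under {\rm(L)}, this subsequence converges strongly in $L^1(\pi)$.
\end{stw}
\begin{proof}
For each $j\ge2$ the measures $\nu_n^j=g(u_n)\cdot\lambda_n^{1/j,j}$ are
bounded in $S_0$. Pass to a subsequence along which $\nu^j_n\to\nu^j$ weakly
for all $j$. The measures $\nu^j$ increase to a measure $\nu$ that charges no
set of zero capacity. By (\ref{tail}),
\[
u_n\ge R\nu_n^j,\qquad (u_n-R\nu^j_n,\beta)\le\omega_\beta(1/j,j).
\]
By the first inequality and (\ref{upper}), $(R\beta,\nu)<\infty$ for all
$\beta\in S_{00}$, so $\nu\in\PP$. Since $R\nu_n^j\to R\nu^j$ weakly in $V$
and $R\nu^j\uparrow u$, the second inequality gives both convergences.

Assume (L). By (\ref{low}), $R\nu_n^j\le j$, so $R\nu^j_n\to R\nu^j$
weakly$^*$ in $L^\infty(E;m)$. Potentials are excessive, and therefore
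\[
\liminf_{n\to\infty}u_n\ge\lim_{n\to\infty}\alpha R_\alpha R\nu^j_n
=\alpha R_\alpha R\nu^j\quad m\mbox{-a.e.}
\]
Letting $\alpha\to\infty$ and $j\to\infty$ gives $\liminf_nu_n\ge u$ $m$-a.e.
Since $(u_n,\pi)\to(u,\pi)$, it follows that $u_n\to u$ in $L^1(\pi)$.
\end{proof}

In particular, if $u_n\to u$ in measure, then $u$ has a quasi-continuous
version of the form $R\nu$, and (\ref{wconv}) holds for the whole sequence.
We always use this version. The next lemma says that $\mu_n$ puts little mass
where $u_n$ lies below its limit.

\begin{lm}\label{below}
Suppose that $u_n\to u$ in measure, and let $\lambda_n=\lambda_n^{a,b}$.
\begin{enumerate}[\rm(i)]
\item $\limsup_n(\varphi h(u),\lambda_n)\le(\varphi h(u),\mu_d)$ for
$0\le\varphi\in V_b$ and $0\le h\in C([0,\infty])$.
\item $\lambda_n(u_n\le u-\delta)\to0$ for every $\delta>0$.
\item Under {\rm(H)}, $((g(u_n)-g_a(u))^+,\lambda_n)\to0$.
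\end{enumerate}
\end{lm}
\begin{proof}
By Lemma \ref{est} and (W), $h(u)\in V_b$ for $h\in\HH$. Hence Lemma
\ref{weak} gives (i) for $0\le h\in\BR+\HH$. The general case follows by
uniform approximation, because $\lambda_n(E)\le M$.

Let $\sigma\in\KK(\nu)$, $v=R\sigma$ and $z_n=(v-u_n)^+$. Since $v\le u$, we
have $z_n\to0$ in measure. By Lemma \ref{energy}(ii),
$\|z_n\|^2\le(z_n,\sigma)$. So $z_n\to0$ weakly in $V$, and by the same
inequality strongly. Put $\theta(s)=(s\wedge(b+\delta)-a)^+$. The function
$\theta(u)-\theta(v)+z_n$ is nonnegative and dominates
$\theta(u)-\theta(u_n)$, which is at least $\delta$ on $\{a\le u_n\le b,\
u_n\le u-\delta\}$. By Lemma \ref{weak},
\[
\delta\limsup_{n\to\infty}\lambda_n(u_n\le u-\delta)
\le(\theta(u)-\theta(v),\mu_d).
\]
Letting $\sigma\uparrow\nu$ proves (ii). Assertion (iii) follows from (ii),
because $g(u_n)=g_a(u_n)$ $\lambda_n$-a.e. and $g_a$ is bounded,
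nonincreasing and uniformly continuous.
\end{proof}

\begin{tw}\label{limits}
\begin{enumerate}[\rm(i)]
\item If $\mu_d=0$, then $u_n\to0$ locally in capacity.
\item If {\rm(H)} holds and $u_n\to u$ in measure, then $u=U_g(\mu^\#)$ for
some measure $\mu^\#\le\mu_d$.
\end{enumerate}
\end{tw}
\begin{proof}
Assertion (i) follows from (\ref{upper}) and Lemma \ref{energy}(iii). To
prove (ii), let $\nu^j,\nu$ be as in the proof of Proposition \ref{comp}. By
Lemma \ref{below}(iii) and (i), for $0\le\varphi\in\CC$,
\[
(\varphi,\nu^j)\le\limsup_{n\to\infty}
(\varphi g_{1/j}(u),\lambda_n^{1/j,j})\le(\varphi g_{1/j}(u),\mu_d).
\]
Hence $\nu\le g(u)\cdot\mu_d$ on $\{0<u<\infty\}$. This set carries $\nu$ by
Lemma \ref{max}(iii). So $\mu^\#=g(u)^{-1}\cdot\nu$ has the required
properties.
\end{proof}

We now identify the sequences for which $\mu^\#=0$. The condition is a local
version of the notion of a concentrating sequence from \cite{MP}.

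\begin{tw}\label{zero}
We have $u_n\to0$ in measure if and only if there are Borel sets $B_n$ such
that $\Cp(B_n)\to0$ and $\ind_{E\setminus B_n}\cdot\mu_n\to0$ vaguely.
\end{tw}
\begin{proof}
Suppose that such sets exist. Then
$\lambda_n^{a,b}(B_n)\le\|\lambda_n^{a,b}\|\Cp(B_n)^{1/2}\to0$. Lemma
\ref{weak}, applied to the sequence $\ind_{E\setminus B_n}\cdot\mu_n$, gives
$\int_{E\setminus B_n}R\pi\,d\lambda_n^{a,b}\to0$. By (\ref{tail}),
$\limsup_n(u_n,\pi)\le\omega_\pi(a,b)$, which is arbitrarily small.

Conversely, let $u_n\to0$ in measure and let $K$ be compact. By
(\ref{wconv}), $(u_n,\beta_K)\to0$. Hence $\Cp(K\cap\{u_n\ge1\})\to0$ by Lemma
\ref{energy}(iii), and
\[
g_*(1)\mu_n(K\cap\{u_n<1\})\le\nu_n(K)\le(u_n,\beta_K)\to0.
\]
Take $B_n=K_n\cap\{u_n\ge1\}$, where the compact sets $K_n$ exhaust $E$
sufficiently slowly.
\end{proof}

The bounds $0\le\mu^\#\le\mu_d$ cannot be improved. The next result applies
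to (\ref{model}) whenever $\alpha\le d$.

\begin{tw}\label{all}
Suppose that the points of zero capacity are dense in $E$. For every bounded
$\mu$ and every measure $\mu^\#\le\mu_d$ there are bounded diffuse measures
$\mu_n$ such that $\mu_n\to\mu$ narrowly and $U_g(\mu_n)\to U_g(\mu^\#)$ in
measure for all $g$ satisfying {\rm(H)}.
\end{tw}
\begin{proof}
The measure $\mu-\mu^\#$ is a narrow limit of measures $\rho_n'$, each
carried by finitely many points of zero capacity. Surround these points by
relatively compact open sets of diameter less than $1/n$ whose union has
capacity less than $1/n$. Spread each atom over its neighbourhood
proportionally to $m$, and call the resulting measure $\rho_n$. Then
$\rho_n\to\mu-\mu^\#$ narrowly, and $U_g(\rho_n)\to0$ by Theorem \ref{zero}.
Put $\mu_n=\mu^\#+\rho_n$. By Proposition \ref{exist},
$U_g(\mu^\#)\le U_g(\mu_n)\le U_g(\mu^\#)+U_g(\rho_n)$.
\end{proof}

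In general $\mu^\#$ depends on $g$. The following example is a discrete
analogue of the critical case of Cioranescu and Murat \cite{CM}.

\begin{prz}\label{star}
Let $E=\{0\}\cup\{1/k:k\ge1\}$, let $m$ be a bounded measure charging every
point, and let
\[
\EE(v,v)=v(0)^2+\sum_{k\ge1}(v(1/k)-v(0))^2
\]
on the set of functions for which the sum is finite. This form is regular
and transient, $R\delta_0=1$ and $R\delta_{1/n}=1+\ind_{\{1/n\}}$. Take
$\mu_n=\delta_{1/n}$, so that $\mu=\mu_d=\delta_0$. Then
$u_n=t(1+\ind_{\{1/n\}})$, where $t=g(2t)$. Hence $u_n\to t$ and
$\mu^\#=(g(2t)/g(t))\delta_0$. For $g(s)=s^{-\gamma}$ we get
$\mu^\#=2^{-\gamma}\delta_0$. If $g=1$ on $(0,2]$ and (H) holds, then
$\mu^\#=\delta_0$. If $g(1)<g(2)=1$, then $t=1$ gives
$\mu^\#=\delta_0/g(1)$, so (H) cannot be omitted in Theorem \ref{limits}(ii).
\end{prz}

\section{Stability: Necessary and sufficient conditions}\label{s5}

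The following notion was introduced in \cite{K}.

\begin{df}
For bounded diffuse measures we write $\rho_n\uAF\rho$ if each subsequence
has a further subsequence along which
$E_x\sup_{t\ge0}|A^{\rho_n}_t-A^\rho_t|\to0$ for q.e. $x$.
\end{df}

For bounded diffuse $\rho$, let $-A+\rho$ be the self-adjoint operator of the
closed form $\EE^\rho(\varphi)=\|\varphi\|^2+(\varphi^2,\rho)$ with domain
$D[\EE]\cap L^2(\rho)$. We put $\EE^\rho=\infty$ elsewhere in $L^2(E;m)$. The
set $\CC$ is a core of this form \cite[Theorem 6.1.2]{FOT}. By Mosco's theorem
\cite[Theorem 2.4.1]{M94}, $-A+\mu_n\to-A+\mu_d$ in the strong resolvent
sense iff the following two conditions hold.
\begin{enumerate}
\item[(M1)] If $\varphi_n\to\varphi$ weakly in $L^2(E;m)$, then
$\liminf_n\EE^{\mu_n}(\varphi_n)\ge\EE^{\mu_d}(\varphi)$.
\item[(M2)] Each $\varphi\in L^2(E;m)$ is a strong limit of some $\varphi_n$
with $\limsup_n\EE^{\mu_n}(\varphi_n)\le\EE^{\mu_d}(\varphi)$.
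\end{enumerate}

We need two lemmas. The first turns a one-sided bound on potentials into
approximation in energy, and is the key to necessity.

\begin{lm}\label{proj}
Let $\rho_n\in\PP$ and $\sigma\in S_0$. Let $\sigma_n$ be the point of
$\KK(\rho_n)$ nearest to $\sigma$, and put $\psi_n=R\sigma-R\sigma_n$.
\begin{enumerate}[\rm(i)]
\item $\|\psi_n\|\le\|\sigma\|$ and
$\|\psi_n\|^2\le(\psi_n^+,\sigma)-(\psi_n^+,\rho_n)$.
\item Suppose that $\sigma\le\rho\in\PP$, that $R\rho_n\to R\rho$ in measure,
and that $R\rho_n\le R\rho+\delta_n$ $\rho_n$-a.e., where
$0\le\delta_n\to0$. Then $\sigma_n\to\sigma$ strongly.
\end{enumerate}
\end{lm}
\begin{proof}
(i) The first bound holds because $0\in\KK(\rho_n)$. The projection
satisfies $(\psi_n,\tau)\le(\psi_n,\sigma_n)$ for all $\tau\in\KK(\rho_n)$.
Letting $\tau\uparrow\ind_{\{\psi_n>0\}}\cdot\rho_n$, we get
\[
(\psi_n^+,\rho_n)\le(\psi_n,\sigma_n)\le(\psi_n^+,\sigma_n)
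\le(\psi_n^+,\rho_n).
\]
So these numbers are equal and finite. Since
$\|\psi_n\|^2=(\psi_n,\sigma-\sigma_n)$, this proves (i). It also shows that
$\sigma_n=\rho_n$ on $\{\psi_n>0\}$.

(ii) By Lemma \ref{max}(i), $s_n:=R\rho+\delta_n-R\rho_n\ge0$ q.e. On the set
\[
\{\psi_n>s_n\}=\{R(\sigma+\rho_n)>R(\rho+\sigma_n)+\delta_n\}
\]
we therefore have $\rho_n=\sigma_n$, and so
$\sigma+\rho_n\le\rho+\sigma_n$. By Lemma \ref{max}(ii), $\psi_n\le s_n$ q.e.
Thus $\psi_n^+\to0$ in measure, and hence weakly in $V$. By (i),
$\|\psi_n\|\to0$.
\end{proof}

The second lemma is a quantitative form of the continuity of the Revuz
correspondence; see \cite{NTTU,O} for closely related results.

\begin{lm}\label{AF}
For $\sigma,\tau\in S_0$ and $\beta\in S_{00}$,
\[
E_\beta\sup_{t\ge0}|A^\sigma_t-A^\tau_t|^2
\le32\|R\beta\|_\infty\|\sigma-\tau\|\,\|\sigma+\tau\|.
\]
\end{lm}
\begin{proof}
Put $Y=A^\sigma-A^\tau$ and $w=R\sigma-R\tau$. By the Markov property,
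$Y_t=E_\beta(Y_\infty|\FF_t)-w(X_t)$ and
\[
E_\beta Y_\infty^2=2E_\beta\int_0^\infty(Y_\infty-Y_t)\,dY_t
=2(wR\beta,\sigma-\tau)\le2\|R\beta\|_\infty\|w\|\,\|\sigma+\tau\|.
\]
The integrability needed here follows from the same computation for the
increasing process $A^{\sigma+\tau}$. The element of least norm in $\{v\in
V:v\ge|w|\}$ is a potential $R\rho$ with $\|\rho\|\le\|w\|$. Then
$|w(X_t)|\le E_\beta(A^\rho_\infty|\FF_t)$ and, as above,
$E_\beta(A^\rho_\infty)^2\le2\|R\beta\|_\infty\|w\|^2$. Apply Doob's $L^2$
inequality to both martingales and use $\|w\|\le\|\sigma+\tau\|$.
\end{proof}

\begin{tw}\label{main}
Let $(\EE,D[\EE])$ be a regular transient symmetric Dirichlet form and let
$\mu_n$ be diffuse measures satisfying \eqref{A}. The following are
equivalent.
\begin{enumerate}[\rm(i)]
\item For every $g$ satisfying \eqref{G} and {\rm(H)}, $U_g(\mu_n)\to
U_g(\mu_d)$ locally in capacity.
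\item For some strictly decreasing $g$ satisfying \eqref{G}, $U_g(\mu_n)\to
U_g(\mu_d)$ in measure.
\item Each $\sigma\in\KK(\mu)$ is a strong limit in $S_0$ of measures
$\sigma_n\in\KK(\mu_n)$.
\item There are measures $\alpha_n\le\mu_n$ such that $\alpha_n\uAF\mu_d$.
\item If $\varphi_n\to\varphi$ weakly in $V$, $0\le\varphi_n\le1$ and all
$\varphi_n$ vanish outside one compact set, then
$\liminf_n(\varphi_n,\mu_n)\ge(\varphi,\mu_d)$.
\item $-A+\mu_n\to-A+\mu_d$ in the strong resolvent sense in $L^2(E;m)$.
\end{enumerate}
\end{tw}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is clear.

\smallskip\noindent(ii)$\Rightarrow$(iii).
Put $u=U_g(\mu_d)$, $\nu=g(u)\cdot\mu_d$ and $p=R\pi$. We first show that
\begin{equation}\label{close}
\lim_{n\to\infty}\int_{\{|u_n-u|>\delta\}}p\,d\nu_n=0,\qquad\delta>0.
\end{equation}
By Lemma \ref{below}(i),
$\limsup_n(pg_a(u),\lambda_n^{a,b})\le(p,\nu)=(u,\pi)$. By (\ref{tail}) and
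(\ref{wconv}),
$\liminf_n(pg(u_n),\lambda^{a,b}_n)\ge(u,\pi)-\omega_\pi(a,b)$. Subtracting
and using Lemma \ref{below}(iii), we get
\begin{equation}\label{gap}
\limsup_{n\to\infty}\big(p\,(g_a(u)-g(u_n))^+,\lambda_n^{a,b}\big)
\le\omega_\pi(a,b).
\end{equation}
Fix $0<a_0<b_0$ and put $\delta'=\delta\wedge(a_0/2)$ and $N_n=\{a_0\le u_n\le
b_0,\ u_n>u+\delta\}$. If $a\le a_0/2$ and $b\ge b_0$, then on $N_n$ we have
$u\vee a\le u_n-\delta'$, and so
\[
g_a(u)-g(u_n)\ge\min_{a_0\le s\le b_0}(g(s-\delta')-g(s))>0.
\]
This bound does not depend on $a$ and $b$. Letting $a\to0$ and $b\to\infty$
in (\ref{gap}), we conclude that $\int_{N_n}p\,d\mu_n\to0$. By this, Lemma
\ref{below}(ii) and (\ref{tail}), the upper limit of the integrals in
(\ref{close}) is at most $\omega_\pi(a_0,b_0)$. This proves (\ref{close}).

Choose $\delta_n\to0$ so slowly that (\ref{close}) holds with $\delta_n$ in
place of $\delta$, and put
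$\rho_n=\ind_{\{|u_n-u|\le\delta_n\}}\cdot\nu_n$. Then $u_n-R\rho_n\to0$ in
$L^1(\pi)$, so $R\rho_n\to R\nu$ in measure. Moreover, $R\rho_n\le u_n\le
R\nu+\delta_n$ $\rho_n$-a.e.

Let $\sigma\in\KK(\mu)$ and $\chi\in C_c((0,\infty))$ with $0\le\chi\le1$. The
measure $\tau=(\chi g)(u)\cdot\sigma$ belongs to $\KK(\nu)$. By Lemma
\ref{proj}(ii) there are $\tau_n\in\KK(\rho_n)$ converging strongly to $\tau$.
By Lemma \ref{est}, $f=(\chi/g)(u)$ is a uniform limit of elements of $V_b$.
So Lemma \ref{mult} gives $f\cdot\tau_n\to\chi(u)^2\cdot\sigma$ strongly. For
large $n$,
\[
f\cdot\tau_n\le\kappa_n\mu_n,\qquad
\kappa_n:=\sup\{g(t)/g(s):s\in\operatorname{supp}\chi,\
|t-s|\le\delta_n\}\to1.
\]
Thus $\dist(\chi(u)^2\cdot\sigma,\KK(\mu_n))\to0$. Since $0<u<\infty$
$\sigma$-a.e., letting $\chi\uparrow1$ gives (iii).

\smallskip\noindent(iii)$\Rightarrow$(i).
Fix $a>0$ and $\sigma\in\KK(\mu)$, and take $\sigma_n$ as in (iii). The
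functions $v_n=U_{g_a}(\sigma_n)$ and $v=U_{g_a}(\sigma)$ belong to $V$. By
(H),
\begin{align*}
\|v_n-v\|^2&=((v_n-v)(g_a(v_n)-g_a(v)),\sigma_n)
+((v_n-v)g_a(v),\sigma_n-\sigma)\\
&\le\|v_n-v\|\,\|g_a(v)\cdot(\sigma_n-\sigma)\|.
\end{align*}
Since $g_a\in C([0,\infty])$, Lemma \ref{mult} applies and $\|v_n-v\|\to0$.
Put $u=U_g(\mu_d)$, $w_n=U_g(\mu_n-\sigma_n)$ and $w=U_g(\mu_d-\sigma)$. By
Proposition \ref{exist},
\[
0\le u_n-v_n\le a+w_n,\qquad0\le u-v\le a+w.
\]
Hence, by Lemma \ref{energy}(iii), for compact $K$,
\[
\Cp(K\cap\{|u_n-u|>3a\})\le a^{-2}\|v_n-v\|^2+a^{-1}(w_n+w,\beta_K).
\]
The measures $\mu_n-\sigma_n$ converge vaguely to $\mu-\sigma$, whose diffuse
part is $\mu_d-\sigma$. Apply (\ref{upper}) to this sequence and to the
constant sequence $\mu_d-\sigma$. For every $\varepsilon>0$ we get
\[
\limsup_{n\to\infty}\Cp(K\cap\{|u_n-u|>3a\})\le\frac2a
\Big(\varepsilon\beta_K(E)+g(\varepsilon)(R\beta_K,\mu_d-\sigma)\Big).
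\]
Let $\sigma\uparrow\mu_d$ and then $\varepsilon\to0$.

\smallskip\noindent(iii)$\Rightarrow$(iv).
Take $\sigma^j\in S_0$ with $\sigma^j\uparrow\mu_d$. By (iii) and a diagonal
argument, there are $j(n)\to\infty$ and $\alpha_n\in\KK(\mu_n)$ such that
\begin{equation}\label{diag}
\|\alpha_n-\sigma^{j(n)}\|\,\|\alpha_n+\sigma^{j(n)}\|\to0,\qquad
\liminf_{n\to\infty}\alpha_n(E)\ge\mu_d(E).
\end{equation}
For bounded diffuse $\rho'\le\rho$ and $\beta\in S_{00}$ we have
\begin{equation}\label{TV}
E_\beta\sup_{t\ge0}|A^\rho_t-A^{\rho'}_t|\le\|R\beta\|_\infty(\rho-\rho')(E).
\end{equation}
Together with Lemma \ref{AF} this gives
\begin{equation}\label{eps}
E_\beta\sup_{t\ge0}|A^{\alpha_n}_t-A^{\mu_d}_t|\le c(\beta)\varepsilon_n,
\qquad\beta\in S_{00},
\end{equation}
where $\varepsilon_n\to0$ does not depend on $\beta$. Along any subsequence
with $\sum\varepsilon_n<\infty$, the series $\sum
E_x\sup_t|A^{\alpha_n}_t-A^{\mu_d}_t|$ converges $\beta$-a.e. for all
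$\beta\in S_{00}$, and hence q.e.

\smallskip\noindent(iv)$\Rightarrow$(iii).
Put $Z_n=\sup_t|A^{\alpha_n}_t-A^{\mu_d}_t|$. It suffices to prove (iii) along
subsequences for which $E_xZ_n\to0$ q.e. Then $R\alpha_n\to R\mu_d$ q.e., and
$|R\alpha_n-R\mu_d|(X_t)\le2E_x(Z_n|\FF_t)$. Let $\delta>0$. By Doob's
inequality, the events $\Omega_n=\{\sup_t|R\alpha_n-R\mu_d|(X_t)>\delta\}$
satisfy $P_x(\Omega_n)\to0$. Therefore, for q.e. $x$,
\[
R(\ind_{\{R\alpha_n>R\mu_d+\delta\}}\cdot\alpha_n)(x)
\le E_x(A^{\alpha_n}_\infty\ind_{\Omega_n})
\le E_xZ_n+E_x(A^{\mu_d}_\infty\ind_{\Omega_n})\to0.
\]
So if $\delta_n\to0$ slowly enough, the measures $\rho_n=\ind_{\{R\alpha_n\le
R\mu_d+\delta_n\}}\cdot\alpha_n$ satisfy the assumptions of Lemma
\ref{proj}(ii) with $\rho=\mu_d$. Since $\rho_n\le\mu_n$, (iii) follows.

\smallskip\noindent(iii)$\Rightarrow$(vi).
In proving (M1) we may assume that $\EE^{\mu_n}(\varphi_n)$ is bounded. Then
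$\varphi\in D[\EE]$ and $\varphi_n\to\varphi$ weakly in $V$. For
$\sigma,\sigma_n$ as in (iii) and $h=(-k)\vee\varphi\wedge k$, Lemma
\ref{mult} gives
\[
(\varphi_n^2,\mu_n)\ge(2h\varphi_n-h^2,\sigma_n)\to(2h\varphi-h^2,\sigma)
\ge(h^2,\sigma).
\]
Let $k\to\infty$ and $\sigma\uparrow\mu_d$. Since
$\liminf_n\|\varphi_n\|\ge\|\varphi\|$, we obtain (M1).

To prove (M2), let $Q(\varphi)$ be the infimum of
$\limsup_n\EE^{\mu_n}(\varphi_n)$ over all sequences $\varphi_n\to\varphi$ in
$L^2(E;m)$. By a diagonal argument, the infimum is attained and $Q$ is lower
semicontinuous. For $\varphi\in\CC$, the constant sequence gives
$Q(\varphi)\le\|\varphi\|^2+(\varphi^2,\mu)$. Let $N$ be a compact set of zero
capacity. By \cite[Lemma 2.2.7]{FOT} there are $\eta_k\in\CC$ with
$0\le\eta_k\le1$, $\eta_k=1$ on $N$ and $\eta_k\to0$ in $D[\EE]$. Then
$\varphi\eta_k\to0$ weakly in $D[\EE]$, and strongly after we replace the
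$\eta_k$ by suitable convex combinations. Hence
\[
Q(\varphi)\le\liminf_{k\to\infty}Q(\varphi-\varphi\eta_k)
\le\|\varphi\|^2+\int_{E\setminus N}\varphi^2\,d\mu.
\]
By the inner regularity of $\mu_c$, we get $Q\le\EE^{\mu_d}$ on $\CC$. Since
$\CC$ is a core, this inequality holds everywhere.

\smallskip\noindent(vi)$\Rightarrow$(v).
Let $\varphi_n$ be as in (v), and put $c=M+\sup_n\|\varphi_n\|^2$. Note that
$\varphi_n\to\varphi$ weakly in $L^2(E;m)$. Let $t>0$ and $h\in\CC$ with $0\le
h\le1$. Then
\begin{align*}
\EE^{\mu_n}(h+t\varphi_n)&\le\|h\|^2+2t\EE(h,\varphi_n)+(h^2,\mu_n)
+2t(\varphi_n,\mu_n)+ct^2,\\
\EE^{\mu_d}(h+t\varphi)&\ge\|h\|^2+2t\EE(h,\varphi)+(h^2,\mu_d)
+2t(h\varphi,\mu_d).
\end{align*}
By (M1),
\[
\liminf_{n\to\infty}(\varphi_n,\mu_n)\ge(h\varphi,\mu_d)
-\frac{(h^2,\mu_c)}{2t}-\frac{ct}2.
\]
Since $\mu_d\perp\mu_c$, we can let $h\to1$ in $L^1(\mu_d)$ and $h\to0$ in
$L^1(\mu_c)$ simultaneously. Then let $t\to0$.

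\smallskip\noindent(v)$\Rightarrow$(iii).
By density it suffices to consider $\sigma\in\KK(\mu)\cap S_{00}$. Define
$\psi_n$ as in Lemma \ref{proj} with $\rho_n=\mu_n$. Then
$0\le\psi_n^+\le\|R\sigma\|_\infty$, and each subsequence has a further one
along which $\psi_n^+$ converges weakly in $V$ to some $\varphi$. If
$\eta\in\CC$ and $0\le\eta\le1$, then $\eta\psi_n^+\to\eta\varphi$ weakly in
$V$ by (W). So (v) gives $\liminf_n(\psi_n^+,\mu_n)\ge(\eta\varphi,\mu_d)$.
Taking the supremum over $\eta$, we obtain
\[
\liminf_{n\to\infty}(\psi_n^+,\mu_n)\ge(\varphi,\mu_d)\ge(\varphi,\sigma)
=\lim_{n\to\infty}(\psi_n^+,\sigma).
\]
By Lemma \ref{proj}(i), $\|\psi_n\|\to0$.
\end{proof}

Example \ref{star} shows that strict monotonicity cannot be dropped from
(ii). For (\ref{model}) with $d=1<\alpha$, the space $V$ embeds compactly into
$C(\overline D)$, so (v) holds for every sequence satisfying (\ref{A}). This
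is the only case of (\ref{model}) not covered by Theorem \ref{all}.

The next corollary contains the converse of \cite[Theorem 6.3]{K} for
narrowly convergent sequences.

\begin{wn}
Suppose that $\mu$ is diffuse, $\mu_n\to\mu$ narrowly and $g$ is strictly
decreasing. Then $U_g(\mu_n)\to U_g(\mu)$ in measure if and only if
$\mu_n\uAF\mu$.
\end{wn}
\begin{proof}
Sufficiency is the implication (iv)$\Rightarrow$(i). For necessity, take
$\alpha_n$ as in (\ref{diag}). Since $\mu_n(E)\to\mu(E)$, we have
$(\mu_n-\alpha_n)(E)\to0$. By (\ref{TV}), an estimate of the form (\ref{eps})
holds with $\mu_n$ in place of $\alpha_n$, and we conclude as before.
\end{proof}

Without (H) we no longer have uniqueness, but the limit equation is the
same. (For existence without (H), see \cite[Theorem 3.10]{K}.)

\begin{tw}\label{nonmon}
Suppose that $\{\mu_n\}$ satisfies the conditions of Theorem \ref{main}, and
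let $u_n$ be any solutions of $-Au_n=g(u_n)\cdot\mu_n$, where $g$ need not
satisfy {\rm(H)}. Then each limit point of $\{u_n\}$ in measure solves
$-Au=g(u)\cdot\mu_d$. Under {\rm(L)}, every subsequence has such a limit
point.
\end{tw}
\begin{proof}
The last assertion follows from Proposition \ref{comp}. Let $u_n\to u$ in
measure. Since $u_n\ge U_{g_*}(\mu_n)$, Theorem \ref{main} gives $u\ge
U_{g_*}(\mu_d)$ $m$-a.e., and hence q.e. Thus $u>0$ $\mu_d$-a.e.

Let $\beta\in S_{00}$ and $p=R\beta$, let $0\le h\in\HH$ vanish on
$[b,\infty)$, and let $\sigma,\sigma_n$ be as in Theorem \ref{main}(iii). By
Lemma \ref{est} and (W), $ph(u_n)\to ph(u)$ weakly in $V$. So
$(ph(u_n),\sigma_n)\to(ph(u),\sigma)$. By (\ref{mid}) and Lemma \ref{weak},
applied to $\ind_{\{u_n\le b\}}\cdot(\mu_n-\sigma_n)\in\KK(\mu_n-\sigma_n)$,
\[
\limsup_{n\to\infty}(ph(u_n),\mu_n-\sigma_n)\le\|h\|_\infty(p,\mu_d-\sigma).
\]
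Letting $\sigma\uparrow\mu_d$, we get $(ph(u_n),\mu_n)\to(ph(u),\mu_d)$. By
uniform approximation this extends to $h=\chi g$, where $\chi\in
C_c((0,\infty))$ and $\ind_{[a,b]}\le\chi\le1$. By (\ref{tail}) and
(\ref{wconv}),
\[
0\le(u,\beta)-(p\chi(u)g(u),\mu_d)\le\omega_\beta(a,b).
\]
Letting $\chi\uparrow1$ gives $(u,\beta)=(R(g(u)\cdot\mu_d),\beta)$ for all
$\beta\in S_{00}$. Hence $u=R(g(u)\cdot\mu_d)$ q.e.
\end{proof}

\section{Stability: Mollified data}\label{s6}

In this section $E=D$ is an open subset of $\BR^d$ and $m$ is the Lebesgue
measure. Functions and measures on $D$ are extended by zero. Let $j_n$ be
probability densities on $\BR^d$ whose supports shrink to $\{0\}$, and put
$\check j_n(x)=j_n(-x)$. The standard mollifiers are $j_n(x)=n^dj(nx)$, where
$j$ is a smooth probability density supported in the unit ball. We consider
the following hypothesis.
\begin{enumerate}
\item[(J)] For each compact $K\subset D$ there are $c$ and $n_0$ such that,
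for $n\ge n_0$ and all bounded $\varphi\in D[\EE]$ vanishing outside $K$, we
have $\check j_n*\varphi\in D[\EE]$ and
$\|\check j_n*\varphi\|\le c(\|\varphi\|+\|\varphi\|_{L^2})$.
\end{enumerate}

\begin{tw}\label{moll}
Assume {\rm(J)}. For every bounded measure $\mu$ on $D$, the measures
$\mu_n=(j_n*\mu)\cdot m$ on $D$ satisfy the conditions of Theorem \ref{main}.
In particular, $U_g(\mu_n)\to U_g(\mu_d)$ locally in capacity under {\rm(H)},
and the conclusions of Theorem \ref{nonmon} hold without {\rm(H)}.
\end{tw}
\begin{proof}
Condition (\ref{A}) is clear. Let $\varphi_n,\varphi$ be as in Theorem
\ref{main}(v). The functions $\check j_n*\varphi_n$ are nonnegative and
continuous, and by (J) they are bounded in $D[\EE]$ for large $n$. They
converge to $\varphi$ weakly in $L^2$, because $j_n*f\to f$ strongly for each
$f\in L^2$. Hence they converge weakly in $V$. For $\sigma\in\KK(\mu)$,
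\[
(\varphi_n,\mu_n)=(\check j_n*\varphi_n,\mu)
\ge(\check j_n*\varphi_n,\sigma)\to(\varphi,\sigma).
\]
Letting $\sigma\uparrow\mu_d$ proves (v).
\end{proof}

\begin{prz}
(i) Let $\mathcal B(\varphi,\varphi)=\int|\hat\varphi|^2\psi\,d\xi$, where
$\psi$ is any symmetric L\'evy exponent. Convolution with a probability
density does not increase $\mathcal B$. So (J) holds for the part of
$\mathcal B$ on $D$, which is the class of forms in \cite[Theorem 7.3]{K}.

(ii) Hypothesis (J) is preserved when the norm of $D[\EE]$ is replaced by an
equivalent one. It therefore holds for uniformly elliptic symmetric
divergence form operators with bounded measurable coefficients, for symmetric
jump kernels comparable to $|x-y|^{-d-\alpha}$, and for sums of such
operators.

(iii) Let $D$ be bounded and let $\EE$ be the closure of $\int
w|\nabla\varphi|^2dx$ on $C_c^\infty(D)$, where $w$ is a Muckenhoupt $A_2$
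weight. For the standard mollifiers, $|\check j_n*\nabla\varphi|$ is dominated
by a constant times the maximal function of $|\nabla\varphi|$. The maximal
operator is bounded on $L^2(w\,dx)$ \cite{Mu}, so (J) holds.
\end{prz}

We finish by showing that Theorem \ref{moll} is false without (J), even for
an irreducible local form satisfying (L).

\begin{prz}\label{cusp}
Let $D$ be the unit ball of $\BR^3$. Write $x=(x',x_3)$ and put
\[
\Gamma=\{x:0<x_3<1,\ |x'|<x_3^2\},\qquad w(x)=1+x_3^{-4}\ind_\Gamma(x).
\]
Since $w\ge1$ and $w\in L^1(D)$, the form $\int_Dw|\nabla\varphi|^2dx$ on
$C_c^\infty(D)$ is closable. Its closure $\EE$ is a regular Dirichlet form that
dominates the Dirichlet integral. Hence $\EE$ is transient and irreducible,
and it satisfies the Sobolev inequality. Its semigroup therefore has a bounded
kernel \cite[Theorem 2.4.2]{D}, which gives (L).

For $\varphi\in C_c^\infty(D)$ and $y\in\BR^2$ with $|y|<1$, integration along
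the curve $t\mapsto(t^2y,t)$ gives
$\varphi(0)^2\le5\int_0^1|\nabla\varphi(t^2y,t)|^2dt$. Averaging over $y$, we
obtain
\[
\varphi(0)^2\le2\int_\Gamma x_3^{-4}|\nabla\varphi|^2\,dx\le2\|\varphi\|^2.
\]
So the origin has positive capacity \cite[Lemma 2.2.7]{FOT}, the measure
$\mu=\delta_0$ is diffuse, and $U_g(\delta_0)\neq0$.

Let $\mu_n=j_n\cdot m$ be the standard mollifications of $\delta_0$. Given
$\varepsilon>0$, choose $\eta\in C_c^\infty(\BR^3\setminus\{x'=0\})$ equal to
$1$ on $F_\varepsilon=\{|x|\le1,\ |x'|\ge\varepsilon\}$. On the support of
$\eta(n\,\cdot)$ we have $|x'|\ge c/n$ and $|x|\le C/n$. So for large $n$ this
support lies in $D\setminus\Gamma$, and
\[
\Cp(n^{-1}F_\varepsilon)\le\frac1n\int_{\BR^3}|\nabla\eta|^2dx,\qquad
\mu_n(D\setminus n^{-1}F_\varepsilon)=\int_{\{|x'|<\varepsilon\}}j\,dx.
\]
If $\varepsilon_n\to0$ slowly enough, the sets
$B_n=n^{-1}F_{\varepsilon_n}$ satisfy the condition of Theorem \ref{zero}.
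Thus, for every $g$ satisfying (H),
\[
U_g(\mu_n)\to0\ne U_g(\mu_d).
\]
\end{prz}

\end{document}
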